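\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ko}{\mathsf{K}_o}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inter}{int}

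\begin{document}
\title[The logarithmic Minkowski problem for centred bodies]{The logarithmic Minkowski problem for centred and nearly centred convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a probability measure on the sphere is the cone-volume measure of a convex body, weighted by the exponential density that centres the body, if and only if it satisfies the subspace concentration condition and is not concentrated on a closed hemisphere. The body is unique up to dilations of its direct summands. Hence the remaining obstruction in the centred logarithmic Minkowski problem is a single vector. We also prove existence, uniqueness and linear stability for the unweighted problem among nearly centred bodies, for all measures weakly close to the cone-volume measure of any indecomposable centred body. No symmetry or smoothness is assumed.
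\end{abstract}
\maketitle

\section{Introduction}

Write $\bar V_K$ for the cone-volume measure of a convex body $K\subset\R^n$, normalized to have mass one. A probability measure $\mu$ on $\Sn$ satisfies the \emph{subspace concentration condition} if $\mu(F)\le \dim F/n$ for every linear subspace $F$, and equality forces $\mu$ to be concentrated on $F\cup F'$ for some complement $F'$ of $F$. The existence part of the next theorem is due to B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ13}. The uniqueness part rests on the logarithmic Brunn--Minkowski inequality, proved in \cite{OAI26}, and on its equality cases \cite{LSX26}.

\begin{theorem}
An even probability measure equals $\bar V_K$ for an origin-symmetric convex body $K$ if and only if it satisfies the subspace concentration condition. The body is unique up to dilations of its direct summands.
\end{theorem}

Without symmetry, the condition is no longer necessary, and solutions need not be unique; see \cite{CLZ19,Bor22}. For \emph{centred} bodies, those with centroid at the origin, the condition is necessary \cite{HL14,BH16}, and Liu, Sun and Xiong \cite{LSX26} recently proved uniqueness. It is not sufficient, however, and the existence problem has remained open; see \cite{LW26} for a further necessary condition.

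We show that the whole theorem holds without symmetry once a drift is allowed. Let $\Ko$ be the set of convex bodies with the origin in their interior. For $K\in\Ko$ there is a unique $\xi_K\in\R^n$ with $\int_K xe^{-\ip{\xi_K}{x}}dx=0$. Following \cite{LSX26}, put $\Psi(K)=\int_Ke^{-\ip{\xi_K}{x}}dx$ and define a probability measure $\omega_K$ on $\Sn$ by
\[
\int f\,d\omega_K=\frac{1}{n\Psi(K)}\int_{\partial K}f(\nu_K)\ip{x}{\nu_K}e^{-\ip{\xi_K}{x}}dx .
\]
Here $\nu_K$ is the outer unit normal. The body is centred exactly when $\xi_K=0$, and then $\omega_K=\bar V_K$. We call $\mu$ \emph{admissible} if it satisfies the subspace concentration condition and is not concentrated on a closed hemisphere.

\begin{thm}\label{thm:main}
A probability measure $\mu$ on $\Sn$ equals $\omega_K$ for some $K\in\Ko$ if and only if it is admissible. The solutions are the minimizers on $\Ko$ of
\[
\cE_\mu(K)=\int\log h_K\,d\mu-\frac1n\log\Psi(K).
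\]
Moreover, $\omega_K=\omega_L$ if and only if $K=K_1\oplus\dots\oplus K_r$ and $L=\lambda_1K_1\oplus\dots\oplus\lambda_rK_r$ for some $r\geq 1$ and $\lambda_i>0$.
\end{thm}

Here $\oplus$ is the Minkowski sum of bodies in complementary subspaces. A body is \emph{indecomposable} if it has no such representation with $r\ge2$. Let $\cM$ be the set of admissible measures with $\mu(F)<\dim F/n$ for all subspaces $0\neq F\ne\R^n$, endowed with the weak topology. Let $\mathsf C$ be the set of indecomposable centred bodies of volume one.

\begin{cor}\label{cor:centred}
A probability measure $\mu$ equals $\bar V_K$ for a centred body $K$ if and only if it is admissible and $\xi_L=0$ for one, and then every, minimizer $L$ of $\cE_\mu$. There is a homeomorphism $\cM\to\mathsf C\times\R^n$ under which the cone-volume measures of centred bodies in $\cM$ correspond to $\mathsf C\times\{0\}$.
\end{cor}

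So exactly $n$ equations are missing from the subspace concentration condition. Minimizing $\cE_\mu$ is a convex problem in $\log h_K$, and it is finite-dimensional when $\mu$ is discrete. The vector $\xi$ plays the role that the soliton field plays for toric K\"ahler--Einstein metrics \cite{WZ04,BB13}.

Our second theorem concerns the ordinary cone-volume measure. Let $c(K)$ be the centroid of $K$. We call $K\in\Ko$ \emph{$\varepsilon$-centred} if $|\ip{c(K)}{u}|\le\varepsilon h_K(u)$ for all $u\in\Sn$.

\begin{thm}\label{thm:stability}
For every $L\in\mathsf C$ there are $\varepsilon,C>0$ and a weak neighbourhood $\cN$ of $\bar V_L$ with the following properties. Every $\mu\in\cN$ equals $\bar V_K$ for exactly one $\varepsilon$-centred body $K$ of volume one, and $K$ depends continuously on $\mu$. If $K_0,K_1$ are two of these bodies and $d\bar V_{K_1}=r\,d\bar V_{K_0}$ with $\frac23\le r\le\frac32$, then
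\begin{equation}\label{eq:stability}
\Big\|\log\frac{h_{K_1}}{h_{K_0}}\Big\|_{L^2(\bar V_{K_0})}\le C\,\|r-1\|_{L^2(\bar V_{K_0})}.
\end{equation}
\end{thm}

For the ball, Hu and Ivaki \cite{HI24} proved a stability estimate with exponent $1/2$ in terms of the pinching of the density. Uniqueness for densities $C^\alpha$-close to a constant was proved in \cite{CFL22,BS23}; see also \cite{HI24}. These results need no centring assumption. In Theorem \ref{thm:stability} the bodies are assumed to be nearly centred, but $L$ may be any indecomposable centred body, for instance a polytope, and $\mu$ need only be weakly close to $\bar V_L$. Indecomposability is necessary, since dilating a direct summand does not change $\bar V_L$.

Both theorems rest on a lower bound for the concavity of $\log\Psi$ that is uniform near each indecomposable body (Proposition \ref{prop:gap}). The concavity itself is proved in \cite{LSX26}. The moment-map method and the tensor identity behind it come from \cite{OAI26}. The idea of keeping the remainder in that identity and splitting the moment potential is taken from the equality analysis in \cite{LSX26}, and the uniqueness part of Theorem \ref{thm:main} is close to that analysis. The new results are the existence theorem, the uniform bound, and Theorem \ref{thm:stability}.

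For regular data, Theorem \ref{thm:main} gives the following. We write $\mathcal K$ for the Gauss curvature as a function of the normal.

\begin{cor}\label{cor:pde}
Let $n\ge2$, $\alpha\in(0,1)$ and $0<f\in C^\alpha(\Sn)$. There is exactly one $K\in\Ko$ of class $C^2_+$ with
\[
\frac{h_K}{\mathcal K}=f\,e^{\ip{\xi_K}{Dh_K}},
\]
and $h_K\in C^{2,\alpha}(\Sn)$. If $\Lambda^{-1}\le f\le\Lambda$, then $C^{-1}\le h_K\le C$ and $|\xi_K|\le C$ with $C=C(n,\Lambda)$.
\end{cor}

Our results have two limitations. The condition $\xi_L=0$ is obtained from a convex program, not from a closed formula in $\mu$. Also, we do not decide whether a body that is far from centred can have the same cone-volume measure as a centred one.

\section{Background}

We allow $n\geq 1$ in the proofs, since we argue by induction on the dimension. The volume of $K$ is $|K|$, its surface area measure is $S_K$, and $d\bar V_K=h_K\,dS_K/(n|K|)$. In particular,
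\begin{equation}\label{eq:closing}
\int \frac{u}{h_K(u)}\,d\bar V_K(u)=0 .
\end{equation}
Convergence of bodies refers to the Hausdorff metric, and $\Var_\mu$ denotes variance with respect to $\mu$.

Let $\Omega\subset\Sn$ be closed and not contained in a closed hemisphere. For $a\in C(\Omega)$ put
\[
K(a)=\{x:\ip xu\le e^{a(u)}\ \text{for all }u\in\Omega\},\qquad \cH(a)=\log\Psi(K(a)),\qquad\omega_a=\omega_{K(a)} .
\]
We use the following facts from \cite[Lem. 2.1, 2.3, 2.4]{LSX26}.
\begin{enumerate}
\item[(P1)] $\Psi(K)=\min_\xi\int_Ke^{-\ip\xi x}dx$. Both $\Psi(K)$ and $\xi_K$ are continuous on $\Ko$, and $\Psi$ is increasing under inclusion.
\item[(P2)] $\supp\omega_K=\supp S_K$, and $K=\{x:\ip xu\le h_K(u)\text{ for all }u\in\supp S_K\}$.
\item[(P3)] For $\Omega=\Sn$ and $y\in C(\Sn)$ we have $\frac{d}{dt}\big|_{t=0}\cH(\log h_K+ty)=n\int y\,d\omega_K$.
\end{enumerate}
For $A\in GL(n)$, a change of variables gives $\Psi(AK)=|\det A|\Psi(K)$ and $\xi_{AK}=A^{-T}\xi_K$, and $\omega_{AK}$ is the image of $\omega_K$ under $u\mapsto A^{-T}u/|A^{-T}u|$. If $K=K_1\times K_2\subset\R^{n_1}\times\R^{n_2}$, then
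\begin{equation}\label{eq:product}
\xi_K=(\xi_{K_1},\xi_{K_2}),\qquad \omega_K=\frac{n_1}n\omega_{K_1}+\frac{n_2}n\omega_{K_2}.
\end{equation}
Conversely, if $\omega_K$ is concentrated on two complementary proper subspaces, then $K$ is a direct sum by (P2).

We also need moment maps \cite{BB13,CEK15,Kla14}. Let $\nu=e^{-U}dx$ be a probability measure on $\R^n$ with barycentre $0$, where $U$ is smooth and $D^2U$ is bounded below by a positive constant. Write $\E$ for integration against $\nu$. By \cite[Lem. 3.1]{LSX26}, there is a smooth convex $\varphi$, with $D^2\varphi$ positive definite and bounded, such that $\nabla\varphi$ is a diffeomorphism of $\R^n$ that pushes $e^{-\varphi}dz$ forward to $\nu$. Put $\tau(x)=D^2\varphi((\nabla\varphi)^{-1}(x))$. For a vector field $Y$ put $\delta Y=\ip{\nabla U}{Y}-\dv Y$, and let $\delta$ act on matrices row by row. Thus $\E[f\,\delta Y]=\E\ip{\nabla f}{Y}$. For $v\in C_c^\infty(\R^n)$ define
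\begin{equation}\label{eq:fields}
W=\tau D^2v,\qquad\eta=\delta(W\tau),\qquad g=\delta\eta .
\end{equation}
The following holds; see \cite[Sec. 3.1 and Lem. 3.2]{LSX26} for (M1)--(M3).
\begin{enumerate}
\item[(M1)] $\delta\tau=x$, and $\tau^{ad}\partial_d\tau^{bc}=\varphi_{abc}$ is symmetric in all indices.
\item[(M2)] $\eta=\tau\nabla w$ for some $w\in C^\infty_c(\R^n)$. Hence $(D\eta)\tau$, the Hessian of $w\circ\nabla\varphi$, is symmetric.
\item[(M3)] The functions $g$ form a dense subspace of the orthogonal complement of the affine functions in $L^2(\nu)$.
\item[(M4)] $\Var_\nu f\le\E\ip{\tau\nabla f}{\nabla f}$. This is the Brascamp--Lieb inequality for $e^{-\varphi}$.
\end{enumerate}
The norm $|\cdot|$ of a tensor at $x$ is its Euclidean norm in linear coordinates in which $\tau(x)=I$. If $X\tau$ is symmetric, then $|X|^2=\tr X^2$.

\section{Uniform concavity}

\subsection{Regularization}
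Fix a finite measure $m$ with support $\Omega$. We will use Lebesgue measure on $\Sn$ and counting measure on finite sets. For $q\ge1$ and $a\in C(\Omega)$ let
\[
p_q(t)=e^{q(t-1)}+\frac{t^2}{2q},\qquad\psi_u(x)=p_q\big(e^{-a(u)}\ip ux\big),\qquad V=\int\psi_u\,dm(u),
\]
\[
\cH_q(a)=\min_{\xi\in\R^n}\log\int_{\R^n}e^{-V(x)-\ip\xi x}dx .
\]
With the minimizing vector $\xi_q$, the probability measure $\nu=e^{-U}dx$, where $U=V+\ip{\xi_q}x+\cH_q(a)$, has barycentre $0$. The function $U$ is smooth and uniformly convex, so the moment map applies. The derivatives of $\psi_u$ grow at most exponentially, $\tau$ is bounded, and $\nu$ has Gaussian decay. This justifies the differentiations and integrations by parts below. By scaling, $\cH_q(a+t)=\cH_q(a)+nt$ for constants $t$.

As $q\to\infty$, we have $V\to0$ in $C^2_{\rm loc}(\inter K(a))$ and $V\to\infty$ outside $K(a)$. Since $\Omega$ is not contained in a closed hemisphere, $V\ge ce^{c|x|}$ for large $|x|$, uniformly in $q$. Dominated convergence and strict convexity in $\xi$ give
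\begin{equation}\label{eq:conv}
\cH_q(a)\to\cH(a),\qquad\xi_q\to\xi_{K(a)},\qquad\int(1+|x|)\,d|\nu-\nu^{K(a)}|\to0,
\end{equation}
where $\nu^K=\Psi(K)^{-1}e^{-\ip{\xi_K}x}1_K\,dx$.

Fix $y\in C(\Omega)$. Primes denote derivatives of $s\mapsto\cH_q(a+sy)$ at $s=0$. Put
\[
G=\int y(u)\ip x{\nabla\psi_u}\,dm(u),\qquad d\mu_q(u)=\E\ip x{\nabla\psi_u}\,dm(u).
\]
By (M1), $\E\ip x{\nabla\psi_u}=\E\tr(\tau D^2\psi_u)\geq 0$. The total mass of $\mu_q$ is $\E\ip{x}{\nabla U}=n$. Let $G^\perp$ be the component of $G$ orthogonal to the affine functions. Since $\partial_s\psi_u=-y(u)\ip x{\nabla\psi_u}$, differentiating and minimizing over $\xi$ gives
\begin{equation}\label{eq:derivs}
\cH_q'=\int y\,d\mu_q,\qquad \cH_q''=\E(G^\perp)^2-\int y^2\,\E D^2\psi_u(x,x)\,dm-\int y^2d\mu_q .
\end{equation}
For matrix fields $X=X(u,x)$ define the Hilbert seminorm
\[
\|X\|_*^2=\int\E\tr\big(D^2\psi_u\,X\tau X^T\big)\,dm(u).
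\]
Note that $\|yI\|_*^2=\int y^2d\mu_q$ and $\|I\|_*^2=n$.

The next lemma is the tensor identity of \cite{OAI26}, in the form in which we use it.

\begin{lemma}\label{lem:tensor}
For the fields \eqref{eq:fields} there is a function $\cQ\ge\frac12|DW|^2$ such that
\begin{equation}\label{eq:tensor}
2\E\tr(D\eta\,W)=\E|W|^2+\|W\|_*^2+\E\cQ .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a smooth symmetric matrix field and $S$ a smooth compactly supported matrix field. From $\partial_b(\delta B)^a=(\delta\partial_bB)^a+U_{be}B^{ae}$ we get
\[
\E\tr\big(D(\delta B)\,S\big)=\E\big[\partial_eS^b_a\,\partial_bB^{ae}\big]+\E\tr(D^2U\,SB).
\]
Apply this to $(S,B)=(W,W\tau)$ and to $(S,B)=(W^2,\tau)$. In both cases the last term is $\|W\|_*^2$. Since $\delta\tau=x$, we obtain \eqref{eq:tensor} with
\[
\cQ=2\,\partial_eW^b_a\,\partial_b(W\tau)^{ae}-\partial_e(W^2)^b_a\,\partial_b\tau^{ae}.
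\]
At a given point choose linear coordinates with $\tau=I$ and $D^2v=\operatorname{diag}(\sigma_a)$. The tensors $C=\partial_e\tau^{ab}$ and $Z=v_{abe}$ are symmetric in $a,b,e$, and
\begin{gather*}
\partial_eW^b_a=Z+\sigma_aC,\qquad\partial_b(W\tau)^{ae}=Z+(\sigma_a+\sigma_e)C,\\
\partial_e(W^2)^b_a=(\sigma_a+\sigma_b)(Z+\sigma_aC).
\end{gather*}
For each triple $(a,b,e)$ let $\bar\sigma$ be the mean of $\sigma_a,\sigma_b,\sigma_e$, and put $d_i=\sigma_i-\bar\sigma$ and $H=Z+\bar\sigma C$. Averaging over the permutations of the triple and using $d_a+d_b+d_e=0$, we find
\[
\cQ=\sum_{a,b,e}(H+d_aC)\big(2H+(d_a+2d_e-d_b)C\big)=\sum_{a,b,e}\Big(2H^2+\frac12d_a^2C^2\Big).
\]
In the same way, $|DW|^2=\sum(H+d_aC)^2=\sum(H^2+d_a^2C^2)$.
\end{proof}

\begin{lemma}\label{lem:remainder}
For every $v\in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:remainder}
\E|D\eta-W|^2+\E\cQ+\|W-yI\|_*^2\le-\cH_q''+\E(g-G^\perp)^2 .
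\end{equation}
In particular, $\cH_q$ and $\cH$ are concave on $C(\Omega)$.
\end{lemma}

\begin{proof}
Integration by parts and (M2) give $\E g^2=\E|D\eta|^2+\E D^2V(\eta,\eta)$. Also,
\[
\E[Gg]=\E\ip{\nabla G}\eta=\int y\,\E\big[D^2\psi_u(x,\eta)+\tr(D^2\psi_u\,W\tau)\big]dm .
\]
We use Cauchy--Schwarz in the first term and complete the square in the second:
\[
2\E[Gg]\le\int y^2\E D^2\psi_u(x,x)\,dm+\E D^2V(\eta,\eta)+\int y^2d\mu_q+\|W\|_*^2-\|W-yI\|_*^2 .
\]
By \eqref{eq:tensor}, $\E|D\eta|^2-\|W\|_*^2=\E|D\eta-W|^2+\E\cQ$. Since $\E[Gg]=\E[G^\perp g]$, these relations and \eqref{eq:derivs} give \eqref{eq:remainder}. By (M3), the last term of \eqref{eq:remainder} can be made arbitrarily small, so $\cH_q''\le0$. Concavity of $\cH$ follows from \eqref{eq:conv}.
\end{proof}

\begin{lemma}\label{lem:gradient}
For all $a,y\in C(\Omega)$ we have $\frac d{dt}\big|_{t=0}\cH(a+ty)=n\int y\,d\omega_a$, and $\mu_q\to n\omega_a$ weakly as $q\to\infty$. The map $K\mapsto\omega_K$ is weakly continuous on $\Ko$.
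\end{lemma}

\begin{proof}
Extend $y$ continuously to $\Sn$. The body $K(a+ty)$ contains the Wulff shape of $h_{K(a)}e^{ty}$, with equality at $t=0$. By (P3), the concave function $t\mapsto\cH(a+ty)$ is therefore touched from below at $0$ by a function with derivative $n\int y\,d\omega_a$. So it has the same derivative. The extension was arbitrary, so $\omega_a$ is supported in $\Omega$.

For $t>0$, concavity gives $t\int y\,d\mu_q\ge\cH_q(a+ty)-\cH_q(a)$. Let $q\to\infty$ and then $t\to0$, and apply the result to $\pm y$. This proves $\mu_q\to n\omega_a$. The same argument with $\cH(\log h_{K_j}+ty)$ proves the last assertion.
\end{proof}

\subsection{The uniform bound}

\begin{lemma}\label{lem:moment}
Let $M\in\Ko$. Let $\nu_j=e^{-U_j}dx$ be measures as in Section 2, with moment potentials $\varphi_j$ and matrices $\tau_j$. Suppose that $\int(1+|x|)\,d|\nu_j-\nu^M|\to0$ and that $U_j$ converges in $C^2_{\rm loc}(\inter M)$. Then, along a subsequence,
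\[
\tau_j\to\tau=D^2\varphi\circ(\nabla\varphi)^{-1}\quad\text{locally uniformly on }\inter M,
\]
where $\varphi$ is a smooth function on $\R^n$ with $D^2\varphi>0$ and $\nabla\varphi(\R^n)=\inter M$.
\end{lemma}

\begin{proof}
Translate so that $\varphi_j$ has its minimum at $0$, and put $f_j=e^{-\varphi_j}$. For $x=\nabla\varphi_j(z')$, convexity gives $\varphi_j(z)-\varphi_j(0)\ge\ip xz_+-\ip x{z'}$. Integrating in $z'$ against $f_j$, we get
\[
\varphi_j(z)-\varphi_j(0)\ge\int\ip xz_+d\nu_j(x)-n\ge c|z|-n .
\]
Next, $\int|\nabla f_j|=\int|x|\,d\nu_j$ is bounded. This bounds $f_j(0)$ when $n=1$. When $n\ge2$, the same follows from the Sobolev inequality, since log-concavity gives $f_j(0)^{p-1}\le p^n\int f_j^p$ for $p=n/(n-1)$. Hence a subsequence of $f_j$ converges in $L^1$ and almost everywhere to a probability density $f$.

Let $M$ lie in the ball of radius $R$. Then $\int(|\nabla f_j|-Rf_j)_+=\int(|x|-R)_+d\nu_j\to0$, so $|\nabla f|\le Rf$ in the sense of measures. Thus $\varphi=-\log f$ is a finite Lipschitz convex function. It follows that $\varphi_j\to\varphi$ locally uniformly and $\nabla\varphi_j\to\nabla\varphi$ almost everywhere. Therefore $\nabla\varphi$ pushes $f\,dz$ forward to $\nu^M$. Such a potential is unique up to translation \cite{CEK15}. By \cite[Thm. 1.1]{BB13}, it is smooth and its gradient is a diffeomorphism onto $\inter M$.

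Now $\nabla\varphi_j\to\nabla\varphi$ locally uniformly, and $\det D^2\varphi_j=\exp(U_j(\nabla\varphi_j)-\varphi_j)$. On each compact set the right-hand side is eventually pinched between positive constants. The limit $\varphi$ is strictly convex, so Caffarelli's interior $C^{1,\beta}$ and $C^{2,\beta}$ estimates \cite{Caf90,Caf91} apply uniformly in $j$. They give $\varphi_j\to\varphi$ in $C^2_{\rm loc}$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:gap}
Let $M\in\Ko$ be indecomposable. There are $\kappa>0$ and an open neighbourhood $\cU$ of $M$, independent of $\Omega$, with the following property. If $a,y\in C(\Omega)$ and $K(a+sy)\in\cU$ for all $s\in[0,1]$, then
\begin{equation}\label{eq:gap}
\int y\,d(\omega_a-\omega_{a+y})\ge\kappa\int_0^1\Var_{\omega_{a+sy}}(y)\,ds .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:gradient} and Fatou's lemma, it is enough to find $\kappa$ and $\cU$ such that
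\[
\liminf_{q\to\infty}(-\cH_q'')\ge n\kappa\Var_{\omega_a}(y)\qquad\text{whenever }K(a)\in\cU .
\]
Suppose this is impossible. Adding a constant to $y$ does not change $\cH_q''$. So there are $\Omega_j,m_j,a_j,y_j$ with $K(a_j)\to M$, $\int y_j\,d\omega_{a_j}=0$ and $\int y_j^2\,d\omega_{a_j}=1$, for which the lower limit is less than $1/j$.

By \eqref{eq:conv} and Lemma \ref{lem:gradient}, we can choose $q_j$ so large that the associated measures $\nu_j$ satisfy the hypotheses of Lemma \ref{lem:moment}, and
\[
\cH_{q_j}''\to0,\qquad\int y_j\,d\mu_{q_j}\to0,\qquad\int y_j^2\,d\mu_{q_j}\to n .
\]
By (M3) and Lemma \ref{lem:remainder}, there are $v_j$ whose fields satisfy
\begin{equation}\label{eq:small}
\E|D\eta_j-W_j|^2+\E\cQ_j+\|W_j-y_jI\|_*^2\to0 .
\end{equation}

We first compute the mean values of $|W_j|^2$ and $\tr W_j$. From \eqref{eq:small} we get $\|W_j\|_*^2\to n$. Identity \eqref{eq:tensor} can be written as
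\[
\E|W_j|^2+2\E\tr\big((D\eta_j-W_j)W_j\big)=\|W_j\|_*^2+\E\cQ_j,
\]
and hence $\E|W_j|^2\to n$. Two integrations by parts give
\[
\E\tr D\eta_j=\E\tr(D^2U_j\,W_j\tau_j)=\ip{W_j}I_* .
\]
The right-hand side differs from $\ip{y_jI}I_*=\int y_j\,d\mu_{q_j}$ by $o(1)$. Thus $\E\tr W_j\to0$.

The gradients of the scalar functions $\tr W_j$ and $|W_j|=(\tr W_j^2)^{1/2}$ have norm at most $\sqrt n\,|DW_j|$, and $\E|DW_j|^2\le2\E\cQ_j\to0$. By (M4),
\begin{equation}\label{eq:scalar}
\E(\tr W_j)^2\to0,\qquad\E\big(|W_j|-\sqrt n\big)^2\to0 .
\end{equation}

On compact subsets of $\inter M$, the matrices $\tau_j$ and the densities of $\nu_j$ converge uniformly to positive limits, by Lemma \ref{lem:moment}. So $W_j$ is bounded in $H^1_{\rm loc}(\inter M)$, and $DW_j\to0$ in $L^2_{\rm loc}$. A subsequence converges in $L^2_{\rm loc}$ to a constant matrix $P$. By \eqref{eq:scalar}, $\tr P=0$ and $\tr P^2=n$, so $P$ is not a multiple of $I$.

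Since $W_j\tau_j$ is symmetric, $P\,D^2\varphi(z)$ is symmetric for every $z\in\R^n$. In particular, $P$ is diagonalizable over $\R$. In coordinates in which $P$ is diagonal, $\varphi_{ab}=0$ whenever $P_{aa}\ne P_{bb}$. Thus $\varphi$ is a sum of two functions of complementary groups of variables. Then $\inter M=\nabla\varphi(\R^n)$ is a nontrivial direct sum, a contradiction.
\end{proof}

\section{Uniqueness and existence}

Unless stated otherwise, $\Omega=\Sn$. Since $h_{K(a)}\le e^a$, minimizing $\cE_\mu$ is equivalent to minimizing the convex function $a\mapsto\int a\,d\mu-\cH(a)/n$. By Lemma \ref{lem:gradient}, $a$ is a minimizer if and only if $\omega_a=\mu$. Therefore
\begin{equation}\label{eq:min}
\omega_K=\mu\quad\Longleftrightarrow\quad K\text{ minimizes }\cE_\mu\text{ on }\Ko .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}: uniqueness]
Dilating direct summands preserves $\omega_K$, by \eqref{eq:product}. Conversely, let $\omega_K=\omega_L=\mu$. We use induction on $n$.

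Suppose that $\mu$ is concentrated on two complementary proper subspaces. After a linear transformation they are orthogonal. By (P2), both $K$ and $L$ are products over these subspaces. By \eqref{eq:product}, corresponding factors have the same measure $\omega$, and the induction hypothesis applies.

Otherwise $K$ is indecomposable. Put $a=\log h_K$ and $y=\log(h_L/h_K)$. The set of minimizers is convex, so $\omega_{a+sy}=\mu$ for all $s\in[0,1]$. Apply Proposition \ref{prop:gap} with $M=K$ to $a$ and $s_0y$, where $s_0>0$ is small. It gives $\Var_\mu(y)=0$. So $y$ is constant on $\supp\mu$, and $L$ is a dilate of $K$ by (P2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: necessity]
Let $\mu=\omega_K$. By (P2), $\mu$ is not concentrated on a closed hemisphere. Let $F$ be a subspace of dimension $0<k<n$. For $t\ge0$ put
\[
K_t=e^tK\cap\{x:\ip xu\le h_K(u)\text{ for all }u\in F\},\qquad\phi(t)=\log\Psi(K_t).
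\]
The Wulff shape of $h_{K_t}^{1-\lambda}h_{K_{t'}}^\lambda$ lies in $K_{(1-\lambda)t+\lambda t'}$, so $\phi$ is concave. For some $c>0$, the body $K_t$ contains the product of the ball of radius $c$ in $F$ and the ball of radius $ce^t$ in $F^\perp$. Hence $\phi(t)\ge(n-k)t-C$, and by concavity all slopes of $\phi$ are at least $n-k$. With \eqref{eq:min} we obtain
\[
n-k\le\phi(1)-\phi(0)\le n\int\log\frac{h_{K_1}}{h_K}\,d\mu\le n(1-\mu(F)).
\]
Thus $\mu(F)\le k/n$.

Suppose that equality holds. Then $K_1$ also minimizes $\cE_\mu$, and $\mu$-almost everywhere $h_{K_1}/h_K$ equals $1$ on $F$ and $e$ off $F$. By uniqueness, $K_1$ arises from $K$ by dilating direct summands by factors $\lambda_i$. By \eqref{eq:product}, there are complementary subspaces $F_i$ such that $\mu(F_i)=\dim F_i/n$, the support of $\mu|_{F_i}$ spans $F_i$, and $h_{K_1}/h_K=\lambda_i$ on $F_i$. Every $F_i$ with $\lambda_i=1$ is therefore contained in $F$, and these $F_i$ carry all the mass of $F$. Counting dimensions, their sum is $F$. The sum of the remaining $F_i$ is the required complement.
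\end{proof}

The proof of the next lemma adapts an argument of Milman and Pajor \cite{MP00}.

\begin{lemma}\label{lem:MP}
For every $K\in\Ko$ we have $|K\cap(-K)|\ge2^{-n}\Psi(K)$.
\end{lemma}

\begin{proof}
Let $Y$ be the mean of two independent random vectors with law $\nu^K$. Then $Y\in K$, its expectation is $0$, and its density is
\[
2^n\Psi(K)^{-2}e^{-2\ip{\xi_K}x}J(x),\qquad J(x)=|(K-x)\cap(x-K)| .
\]
The relative entropy of $Y$ with respect to $\nu^K$ is nonnegative. This says that the expectation of $\log J(Y)$ is at least $\log\Psi(K)-n\log2$. The function $\log J$ is concave by the Brunn--Minkowski inequality, so Jensen's inequality gives the same bound for $\log J(0)$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\mu_j\to\mu\in\cM$ weakly. Let $K_j\in\Ko$ satisfy $\Psi(K_j)=1$ and $\int\log h_{K_j}d\mu_j\le C$. Then a subsequence of $K_j$ converges in $\Ko$.
\end{lemma}

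\begin{proof}
By Lemma \ref{lem:MP} and John's theorem, $K_j$ contains an origin-centred ellipsoid with semi-axes $r_1\le\dots\le r_n$ such that $r_1\cdots r_n\ge c_n$. We may assume that the corresponding orthonormal frames $(e_1,\dots,e_n)$ converge.

We now follow \cite{BLYZ13}. For $0<\theta<n^{-1/2}$, partition $\Sn$ into the sets
\[
A_i=\{u:|\ip u{e_i}|\ge\theta,\ |\ip u{e_l}|<\theta\text{ for all }l>i\}.
\]
On $A_i$ we have $h_{K_j}\ge\theta r_i$. Since $\mu\in\cM$, we can fix $\theta,\beta>0$ such that $\mu_j(A_1\cup\dots\cup A_k)\le k/n-\beta$ for $1\leq k<n$ and all large $j$. Summation by parts gives
\[
C\ge\log\theta+\sum_i\mu_j(A_i)\log r_i\ge\log\theta+\frac1n\log(r_1\cdots r_n)+\beta\log\frac{r_n}{r_1}.
\]
Hence $r_n/r_1$ is bounded, and $h_{K_j}\ge r_1\ge c$ for a constant $0<c<1$.

Since $\mu$ is not concentrated on a closed hemisphere, there is $\theta'>0$ with $\mu_j\{u:\ip ue>\theta'\}\ge\theta'$ for all unit vectors $e$ and all large $j$. If $Re\in K_j$ and $R\theta'\ge1$, then $C\ge\theta'\log(R\theta')+\log c$. So the bodies $K_j$ are uniformly bounded, and Blaschke's selection theorem applies.
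\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: sufficiency]
The functional $\cE_\mu$ is continuous and dilation invariant. If $\mu\in\cM$, it attains its minimum by Lemma \ref{lem:compact}, and \eqref{eq:min} gives a solution. This includes the case $n=1$.

If $\mu\notin\cM$ is admissible, it is concentrated on complementary proper subspaces $F,F'$ with $\mu(F)=\dim F/n$. We may assume that they are orthogonal. We claim that the normalized restriction of $\mu$ to $F$ is admissible in $F$. The inequalities are inherited from $\mu$. If equality holds for $F_1\subset F$ and $\mu$ is concentrated on $F_1\cup F_1'$, then $F_1'\cap F$ is a suitable complement of $F_1$ in $F$. If the restriction were concentrated on a closed hemisphere of $F$, then $\mu$ would be concentrated on a closed hemisphere of $\R^n$. The same applies to $F'$. Induction and \eqref{eq:product} finish the proof.
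\end{proof}

\begin{prop}\label{prop:homeo}
The set $\cM$ is weakly open. The map $K\mapsto\omega_K$ is a homeomorphism from the set of indecomposable $K\in\Ko$ with $\Psi(K)=1$ onto $\cM$.
\end{prop}

\begin{proof}
Openness follows from compactness of the Grassmannians and of the set of hemispheres. The map is bijective by Theorem \ref{thm:main} and \eqref{eq:product}, and continuous by Lemma \ref{lem:gradient}. Suppose that $\omega_{K_j}\to\mu\in\cM$. Comparing with the unit ball in \eqref{eq:min} shows that Lemma \ref{lem:compact} applies. Every subsequential limit $K$ has $\omega_K=\mu$ and $\Psi(K)=1$, so the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:centred}]
Dilating direct summands does not affect whether $\xi_K=0$. So the first assertion follows from Theorem \ref{thm:main}. For the second, compose the inverse of the map in Proposition \ref{prop:homeo} with
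\[
K\mapsto\big(|K|^{-1/n}(K-c(K)),\ |K|^{1/n}\xi_K\big)\in\mathsf C\times\R^n .
\]
This map is continuous and has a continuous inverse: given $(L,\zeta)$, move the barycentre of $e^{-\ip\zeta x}1_L\,dx$ to the origin and rescale so that $\Psi=1$.
\end{proof}

\begin{rem}
Let $u_0,\dots,u_n$ be the facet normals of a simplex, and let $\mu=\sum\mu_i\delta_{u_i}$ be a probability measure. Then $\mu\in\cM$ exactly when $0<\mu_i<1/n$ for all $i$. In this case the $n$ equations of Corollary \ref{cor:centred} say that $\mu_0=\dots=\mu_n$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:pde}]
The measure with density $f/\int f$ lies in $\cM$. Let $K$ be the solution from Theorem \ref{thm:main}, dilated so that $n\Psi(K)=\int f$. The weight $\ip x{\nu_K}e^{-\ip{\xi_K}x}$ lies between positive constants on $\partial K$. Hence $S_K$ has a density between positive constants, and $h_K\in C^{1,\beta}$ for some $\beta>0$ by Caffarelli's regularity theory \cite{Caf90a,Caf91}. This density equals $fe^{\ip{\xi_K}{Dh_K}}/h_K$, so it is H\"older continuous. By \cite{Caf90}, $h_K\in C^{2}$, and a second application gives $h_K\in C^{2,\alpha}$.

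Any solution of the equation has the same $\omega_K$ and the same $\Psi(K)$, which proves uniqueness. The normalized measures with measurable $\Lambda^{-1}\le f\le\Lambda$ form a compact subset of $\cM$. So the bounds follow from Proposition \ref{prop:homeo}.
\end{proof}

\section{Stability}

The variance in \eqref{eq:gap} is taken with respect to the intermediate measures $\omega_{a+sy}$, which need not be comparable with $\omega_a$. To avoid them, we interpolate the data instead of the bodies. The existence theorem makes this possible.

\begin{prop}\label{prop:lip}
Every measure in $\cM$ has a weak neighbourhood $\cN_0$ and a constant $C$ with the following property. If $\omega_{K_0},\omega_{K_1}\in\cN_0$ and $d\omega_{K_1}=\rho\,d\omega_{K_0}$ with $\frac12\le\rho\le2$, then
\[
\Var_{\omega_{K_0}}\Big(\log\frac{h_{K_1}}{h_{K_0}}\Big)\le C\int(\rho-1)^2d\omega_{K_0}.
\]
\end{prop}

\begin{proof}
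The statement is invariant under dilations, so we normalize all bodies by $\Psi=1$. Let $M$ be the solution for the given measure, and take $\kappa,\cU$ from Proposition \ref{prop:gap}. By Proposition \ref{prop:homeo}, there is a convex open neighbourhood $\cN_0\subset\cM$ of the given measure whose solutions lie in $\cU$. Write $\mu_t=(1-t)\omega_{K_0}+t\omega_{K_1}$ and $\chi^2=\int(\rho-1)^2d\mu_0$. Note that $\mu_t\ge\mu_0/2$.

Assume first that $\mu_0$ has finite support $\Omega$. By (P2), the solution for $\mu_t$ is $K(a_t)$, where $a_t\in C(\Omega)$ is the logarithm of its support function. The map $t\mapsto a_t$ is continuous. Fix $t$, and put $y=a_{t'}-a_t$. If $t'$ is close enough to $t$, then $K(a_t+sy)\in\cU$ and $\omega_{a_t+sy}\ge\mu_t/2\ge\mu_0/4$ for all $s\in[0,1]$. Here we use Lemma \ref{lem:gradient} and the finiteness of $\Omega$. Now \eqref{eq:gap} gives
\[
\frac\kappa4\Var_{\mu_0}(y)\le\int y\,d(\mu_t-\mu_{t'})\le|t'-t|\,\chi\,\Var_{\mu_0}(y)^{1/2}.
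\]
So the upper Dini derivative of $t\mapsto\Var_{\mu_0}(a_t-a_0)^{1/2}$ is at most $4\chi/\kappa$. This proves the claim with $C=16/\kappa^2$, which does not depend on $\Omega$.

In general, partition $\Sn$ into Borel sets of small diameter, and move the mass of $\mu_0$ and $\mu_1$ in each set to one of its points. This preserves the bounds on $\rho$ and does not increase $\chi$. As the diameters tend to zero, the discrete measures converge weakly to $\mu_0$ and $\mu_1$. By Proposition \ref{prop:homeo}, their solutions converge to $K_0$ and $K_1$, and the estimate passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
\emph{Step 1: localization.} Let $K$ be $\varepsilon$-centred with $|K|=1$ and $\bar V_K\in\cN$. Put $\gamma(u)=\ip{c(K)}u/h_K(u)$. Then $|\gamma|\le\varepsilon$, $\Psi(K-c(K))=1$, and
\begin{equation}\label{eq:shift}
d\omega_{K-c(K)}=d\bar V_{K-c(K)}=(1-\gamma)\,d\bar V_K .
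\end{equation}
By Proposition \ref{prop:homeo}, $K-c(K)$ is as close to $L$ as we wish when $\varepsilon$ and $\cN$ are small. The same then holds for $K$, since $|c(K)|\le\varepsilon\max h_K$.

\emph{Step 2: the estimate.} Let $K_0,K_1$ be two such bodies, with $d\bar V_{K_1}=r\,d\bar V_{K_0}$ and $\frac23\le r\le\frac32$. Put $\mu=\bar V_{K_0}$, write $\|\cdot\|$ for the norm of $L^2(\mu)$, and let $R=\|r-1\|$. Dilate $K_1$ so that $y=\log(h_{K_1}/h_{K_0})$ has $\mu$-mean zero. This changes neither $\bar V_{K_1}$ nor its function $\gamma_1$. By Step 1, we may assume that $|y|,|\gamma_0|,|\gamma_1|\le\theta$, with $\theta$ as small as we wish. Below, $C$ does not depend on $\theta$. Put
\[
d=\gamma_1-\gamma_0,\qquad\lambda=\log\frac{1-\gamma_1}{1-\gamma_0}.
\]
Then $|\lambda|\le2|d|$ and $\lambda d\le-d^2/2$.

The logarithm of the ratio of the support functions of $K_1-c(K_1)$ and $K_0-c(K_0)$ is $y+\lambda$. By \eqref{eq:shift}, their measures have ratio $\rho=re^\lambda$. Proposition \ref{prop:lip} therefore gives
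\begin{equation}\label{eq:y}
\|y\|\le C(\|d\|+R).
\end{equation}
Concavity of $\cH$, applied to the same two bodies, gives
\[
0\le\int(y+\lambda)\big(d-(r-1)(1-\gamma_1)\big)\,d\mu ,
\]
and hence
\begin{equation}\label{eq:d}
\tfrac12\|d\|^2\le\int yd\;d\mu+CR(\|y\|+\|d\|).
\end{equation}

It remains to show that $y$ and $d$ are almost orthogonal. Write
\[
d=\ell+\gamma_0(e^{-y}-1),\qquad\ell(u)=\frac{\ip{c(K_1)-c(K_0)}u}{h_{K_1}(u)} .
\]
Then $\|d-\ell\|\le2\theta\|y\|$. Identity \eqref{eq:closing} for $K_1$ and for $K_0$ gives $\int\ell r\,d\mu=0$ and $\int\ell e^y\,d\mu=0$. Consequently
\[
\int y\ell\,d\mu=\int\big((y-e^y+1)+(r-1)\big)\ell\,d\mu\le(\theta\|y\|+R)\|\ell\| .
\]
Inserting this and \eqref{eq:y} into \eqref{eq:d}, we obtain
\[
\|d\|^2\le C\theta(\|d\|+R)^2+CR(\|d\|+R).
\]
For small $\theta$ it follows that $\|d\|\le CR$, and so $\|y\|\le CR$.

Now undo the dilation, so that $\log(h_{K_1}/h_{K_0})=y+b$ for a constant $b$. The two bodies have equal volumes, so Minkowski's inequality, in both orders, gives
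\[
e^{-b}\le\int e^y\,d\mu,\qquad e^{b}\le\int e^{-y}\,d\bar V_{K_1}.
\]
Thus $|b|\le C\|y\|$, and \eqref{eq:stability} follows. If $r=1$, then $h_{K_0}=h_{K_1}$ on $\supp\mu$, and $K_0=K_1$ by (P2).

\emph{Step 3: existence.} Consider the translation- and dilation-invariant functional
\[
\mathcal F_\mu(K)=\sup_{z\in\inter K}\int\log h_{K-z}\,d\mu-\frac1n\log|K| .
\]
For $K=L$ and $\mu=\bar V_L$, the integral is strictly concave in $z$, and by \eqref{eq:closing} it is maximal at $z=0$. By concavity and locally uniform convergence, for $(K,\mu)$ near $(L,\bar V_L)$ the supremum is attained at a unique point $z(K,\mu)$. This point lies in a fixed small ball about $0$ and depends continuously on $(K,\mu)$.

Let $\mathsf N$ be a small compact neighbourhood of $L$ in the set of centred bodies of volume one. For $K\in\mathsf N\setminus\{L\}$, Theorem \ref{thm:main} gives
\[
\mathcal F_{\bar V_L}(K)\ge\cE_{\bar V_L}(K)>\cE_{\bar V_L}(L)=\mathcal F_{\bar V_L}(L).
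\]
Hence, as $\mu\to\bar V_L$, the minimizers $L_\mu$ of $\mathcal F_\mu$ on $\mathsf N$ converge to $L$. In particular, for $\mu$ near $\bar V_L$ the body $K=L_\mu-z(L_\mu,\mu)$ is $\varepsilon$-centred and is a local minimizer of $\mathcal F_\mu$ among all bodies.

Let $K_t$ be the Wulff shape of $h_Ke^{tf}$, where $f\in C(\Sn)$. For small $|t|$,
\[
\mathcal F_\mu(K)\le\mathcal F_\mu(K_t)\le\max_{z}\int\log\big(h_Ke^{tf}-\ip zu\big)\,d\mu-\frac1n\log|K_t|,
\]
where $z$ ranges over a small closed ball about $0$. At $t=0$ equality holds and the only maximizer is $z=0$. By Aleksandrov's variational formula, the right-hand side has derivative $\int f\,d\mu-\int f\,d\bar V_K$ at $t=0$, and this derivative must vanish. So $\bar V_K=\mu$, and existence holds after shrinking $\cN$.

Finally, by Step 1 the solutions lie in a compact subset of $\Ko$, and being $\varepsilon$-centred is a closed condition. Continuity in $\mu$ therefore follows from uniqueness.
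\end{proof}

\end{document}
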